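\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{Hom complexes and a direct approach \\ to homotopy in the category of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dochtermann's theorem that two graph maps are $\times$-homotopic exactly when they induce homotopic maps of $\Hom$ complexes, in either coordinate. The proof starts from the definitions and applies to all graphs, finite or infinite, with or without loops. One formula supplies the required homotopies in both coordinates, and one locally constant function gives the converse. No structure theory of $\Hom$ complexes and no homotopy theory of posets is used. We then deduce the characterizations of $\times$-homotopy equivalence and the invariance of $\Hom$ complexes under foldings.
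\end{abstract}

\section{Introduction}

There are two natural ways to speak of deforming a graph map $f:G \to H$ into another such map $g$. One can ask for a path of graph maps from $f$ to $g$ in the exponential graph $H^G$, which is the notion of $\times$-homotopy. Or one can apply the $\Hom$ complex, introduced by Lov\'asz and developed by Babson and Kozlov \cite{BK}, and ask whether the resulting continuous maps are homotopic. The main theorem of Dochtermann's paper \cite[Theorem 5.1]{Doc} says that the two notions agree, whichever coordinate of $\Hom$ is used. It leads to a parallel description of $\times$-homotopy equivalences \cite[Theorem 5.2]{Doc}.

The original proof treats the two coordinates separately. It relies on homotopy equivalences describing how $\Hom$ interacts with products and exponentials of graphs, and on Kozlov's folding theorem \cite{Kfold}. The simplest later argument that we know of is due to Matsushita (see \cite[Proposition 5.1]{Mmor} and \cite[Section 2.1]{Mbox}), who takes membership in one component of $\Hom(G,H)$ as the definition of homotopy. To obtain the full theorem along his lines one needs the following facts.
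\begin{itemize}
\item[(a)] The components of $\Hom(G,H)$ correspond to the $\times$-homotopy classes. This is proved in \cite[Proposition 4.7]{Doc} by induction in one direction and by modifying edge paths in the other, and in \cite[Proposition 5.3]{Mmor} by comparison with a simplicial set.
\item[(b)] Multihomomorphisms can be composed, and composition is a poset map \cite{Kchr}.
\item[(c)] Realization of posets commutes with products (as used in \cite{Mbox}), or comparable poset maps are homotopic (as used in \cite{Mmor}).
\end{itemize}

In this paper we prove the theorem, stated below as Theorem \ref{homotopic}, with none of these facts as input. We regard a point of a $\Hom$ complex as a nondecreasing step function $x$ on $[\frac12,1)$. A $\times$-homotopy $f_0,\dots,f_n$ then moves $x$, at time $s \in [0,n]$, to the step function
\[ r \longmapsto \bigcup_{|i-s| \le r} f_i\, x(r). \]
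A single check shows that this works in both coordinates and for all $n$. For the converse we observe that the graph maps contained in a multihomomorphism determine a locally constant function on $\Hom(G,H)$. Fact (a) becomes a corollary of the theorem.

The ideas have the following sources. The description of a realization by step functions is due to Besser, Grayson and Drinfeld (see \cite{Dri}). Passing from one map to another through their union appears in \cite{Kfold} for foldings and in \cite[Proposition 4.7]{Doc}. Choosing a graph map inside a multihomomorphism, and evaluating at the identity, both come from \cite{Doc}. Our homotopy can be recognized afterwards as an instance of Matsushita's (Remark \ref{compare}). What we gain over his approach is that the theory behind it is no longer needed: the complete proof takes about a page and has no lemmas.

Sections 2 and 3 contain the definitions concerning graphs and $\Hom$ complexes. Section 4 proves the main theorem. In Section 5 we derive the characterizations of homotopy equivalence, and in Section 6 we recover the deformation retractions associated to a folding.

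\section{Graphs and $\times$-homotopy}

A \textit{graph} $G$ is a set $V(G)$ with a symmetric relation $\sim$, called adjacency. Loops are allowed and $V(G)$ may be infinite. A \textit{graph map} is a function on vertices that preserves $\sim$. For sets of vertices $S$ and $S'$, we write $S \sim S'$ if each vertex of $S$ is adjacent to each vertex of $S'$.

\begin{defn}
A \textit{$\times$-homotopy} between graph maps $f,g:G \to H$ is a sequence of functions $f=f_0,f_1,\dots,f_n=g$ from $V(G)$ to $V(H)$, with $n \geq 1$, such that
\[ f_i(v) \sim f_j(w) \quad \text{whenever } v \sim w \text{ and } |i-j| \le 1. \]
If one exists, we call $f$ and $g$ \textit{$\times$-homotopic} and write $f \simeq_\times g$.
\end{defn}

This is the definition of \cite{Doc} written out: the condition says that $i \mapsto f_i$ is a graph map from the looped path $I_n$ to the exponential graph $H^G$. The case $i=j$ says that each $f_i$ is a graph map.

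A constant sequence of graph maps is a $\times$-homotopy, and $\times$-homotopies can be reversed, concatenated, and composed with a graph map on either side. Hence $\simeq_\times$ is an equivalence relation compatible with composition. We write $[f]$ for the class of $f$ and $[G,H]_\times$ for the set of classes.

\section{The Hom complex and its points}

\begin{defn}
A \textit{multihomomorphism} $\eta$ from $A$ to $B$ assigns to each vertex $v$ of $A$ a nonempty set $\eta(v) \subseteq V(B)$, in such a way that $v \sim w$ implies $\eta(v) \sim \eta(w)$. These form a poset $\Hom(A,B)$ under vertexwise inclusion.
\end{defn}

Graph maps are the multihomomorphisms whose values are singletons. Given graph maps $a:A' \to A$ and $b:B \to B'$, the rule
\[ (b\,\eta\,a)(v) = b\big(\eta(a(v))\big) \]
defines a poset map $\Hom(A,B) \to \Hom(A',B')$. In particular, a graph map $f:G \to H$ and a graph $T$ give maps
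\[ f_T:\Hom(T,G) \to \Hom(T,H), \qquad f^T:\Hom(H,T) \to \Hom(G,T), \]
with $f_T(\eta)=f\eta$ and $f^T(\eta)=\eta f$.

Topological statements about a poset $P$ refer to the realization $|P|$ of its order complex, which has a simplex for each finite chain. It carries the usual weak topology. Thus a function on $|P|$, or on $|P| \times [0,n]$, is continuous if it is continuous on each closed simplex $\sigma$, respectively on each $\sigma \times [0,n]$ (see \cite[\S 2 and \S 20]{Mun}). On a finite subcomplex the topology is that of the barycentric coordinates.

We record a point $\sum_{j=0}^k \lambda_j p_j$ of the simplex $p_0<\dots<p_k$ by laying its coordinates end to end. Put $r_j=\frac12(1+\lambda_0+\dots+\lambda_{j-1})$, so that $\frac12=r_0 \le r_1 \le \dots \le r_{k+1}=1$, and let
\[ x(r)=p_j \quad \text{for } r_j \le r<r_{j+1}. \]
We call $r_1,\dots,r_k$ the \textit{breakpoints} of $x$ in this simplex. The barycentric coordinate of an element $p$ is twice the length of $x^{-1}(p)$. So the points of $|P|$ are precisely the nondecreasing \textit{step functions} $x:[\frac12,1) \to P$, where a step function is one that is constant on each of finitely many intervals $[r,r')$ partitioning its domain. In this notation a poset map $\varphi$ acts by $x \mapsto \varphi \circ x$.

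\section{Hom complexes detect $\times$-homotopy}

\begin{thm}[Dochtermann] \label{homotopic}
For graph maps $f,g:G \to H$, the following conditions are equivalent.
\begin{itemize}
\item[(1)] $f \simeq_\times g$.
\item[(2)] $f_T,g_T:\Hom(T,G) \to \Hom(T,H)$ are homotopic for all graphs $T$.
\item[(3)] $f_G,g_G:\Hom(G,G) \to \Hom(G,H)$ are homotopic.
\item[(4)] $f^T,g^T:\Hom(H,T) \to \Hom(G,T)$ are homotopic for all graphs $T$.
\item[(5)] $f^H,g^H:\Hom(H,H) \to \Hom(G,H)$ are homotopic.
\end{itemize}
\end{thm}

\begin{proof}
Conditions (3) and (5) are special cases of (2) and (4), respectively.

\medskip
\noindent \textit{(1) implies (2) and (4).} Let $a_0,\dots,a_n:A' \to A$ and $b_0,\dots,b_n:B \to B'$ be $\times$-homotopies. We show that $\eta \mapsto b_0\eta a_0$ and $\eta \mapsto b_n\eta a_n$ are homotopic maps $\Hom(A,B) \to \Hom(A',B')$. For a $\times$-homotopy $(f_i)$ from $f$ to $g$, the choice $(a_i,b_i)=(\id_T,f_i)$ then gives (2), and $(a_i,b_i)=(f_i,\id_T)$ gives (4).

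For $x \in |\Hom(A,B)|$, $s \in [0,n]$ and $r \in [\frac12,1)$, set
\begin{equation} \label{window}
h_s(x)(r)=\bigcup_{|i-s| \le r} b_i\, x(r)\, a_i, \tag{$*$}
\end{equation}
where $i$ ranges over $\{0,\dots,n\}$ and the union is taken vertex by vertex. There is at least one term, since $r \ge \frac12$. Any two indices $i,j$ that occur satisfy $|i-j| \le 1$, since $r<1$. For such indices and any $\eta \in \Hom(A,B)$,
\begin{equation} \label{check}
v \sim w \ \Rightarrow\ a_i(v) \sim a_j(w) \ \Rightarrow\ \eta a_i(v) \sim \eta a_j(w) \ \Rightarrow\ b_i\eta a_i(v) \sim b_j\eta a_j(w). \tag{$**$}
\end{equation}
Hence the union belongs to $\Hom(A',B')$. It is nondecreasing in $r$, because both $x(r)$ and the set of indices are. When $s$ is an integer the only index is $i=s$, so $h_0$ and $h_n$ are the two given maps.

It remains to see that $h_s(x)$ is a step function depending continuously on $(x,s)$. Let $x$ range over a closed simplex $\sigma$, with breakpoints $r_1,\dots,r_k$. The value \eqref{window} is determined by which of the numbers
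\[ r_1,\ \dots,\ r_k,\ |s|,\ |s-1|,\ \dots,\ |s-n| \]
are at most $r$. So $h_s(x)$ is a step function, and $h$ carries $\sigma \times [0,n]$ into a finite subcomplex. If $s$ and the breakpoints each move by at most $\varepsilon$, then $h_s(x)$ changes only on a set of length at most $(k+n+1)\varepsilon$. Its barycentric coordinates are therefore continuous on $\sigma \times [0,n]$, and $h$ is a homotopy.

\medskip
\noindent \textit{Each of (3) and (5) implies (1).} A \textit{selection} of $\eta \in \Hom(G,H)$ is a function $p$ with $p(v) \in \eta(v)$ for all $v$; one exists by the axiom of choice. Any selections $p,q$ of $\eta$ satisfy $p(v) \sim q(w)$ whenever $v \sim w$. Thus they are all graph maps and lie in a single class $c(\eta) \in [G,H]_\times$. If $\eta \le \eta'$, then a selection of $\eta$ is also a selection of $\eta'$, so $c(\eta)=c(\eta')$. Hence $c$ extends to a function
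\[ c:|\Hom(G,H)| \to [G,H]_\times \]
that is constant on every closed simplex. This is a continuous map to a discrete set, so it is constant along paths. A homotopy as in (3) or (5), evaluated at the identity map, is a path from $f$ to $g$. Therefore $[f]=c(f)=c(g)=[g]$.
\end{proof}

The description of components in \cite[Proposition 4.7]{Doc} now follows.

\begin{cor} \label{component}
The function $c$ induces a bijection $\pi_0\big(\Hom(G,H)\big) \to [G,H]_\times$. Under these bijections, $f_T$ and $f^T$ act by composition with $f$.
\end{cor}

\begin{proof}
Every point is joined by a path to a vertex $\eta$, and $\eta$ is joined to each of its selections. So each path component contains a graph map $p$, and $c(p)=[p]$. If $p \simeq_\times q$, then a homotopy from $p_G$ to $q_G$, evaluated at $\id_G$, joins $p$ to $q$. This proves the first claim. The second holds since $f_T(p)=fp$ and $f^T(p)=pf$ on graph maps.
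\end{proof}

\begin{rem} \label{compare}
Write $\varphi_i(\eta)=b_i\eta a_i$. At time $i+\frac12$ the homotopy \eqref{window} passes through the poset map $\varphi_i \cup \varphi_{i+1}$. A reader willing to quote the fact that poset maps $\varphi \le \psi$ are homotopic \cite[1.3]{Qui} can therefore reduce the first half of the proof to the line \eqref{check} and the inequalities
\[ \varphi_i \le \varphi_i \cup \varphi_{i+1} \ge \varphi_{i+1}. \]
The homotopy in \cite{Mbox} is obtained by composing with a path in $\Hom(G,H)$. If one coordinate is held fixed, \eqref{window} agrees with it for the path whose value at time $s$ is the step function $r \mapsto \bigcup_{|i-s| \le r} f_i$.
\end{rem}

\section{Homotopy equivalences of graphs}

The second characterization theorem of \cite{Doc} is a formal consequence of the first. We include the deduction, which follows \cite{Doc} and \cite[Corollary 5.2]{Mmor}.

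\begin{thm}[Dochtermann] \label{equivalent}
For a graph map $f:G \to H$, the following conditions are equivalent.
\begin{itemize}
\item[(1)] Some graph map $g:H \to G$ satisfies $fg \simeq_\times \id_H$ and $gf \simeq_\times \id_G$.
\item[(2)] $f_T$ is a homotopy equivalence for all graphs $T$.
\item[(3)] $f_T$ is bijective on path components for all graphs $T$.
\item[(4)] Composition with $f$ is a bijection $[T,G]_\times \to [T,H]_\times$ for all graphs $T$.
\item[(5)] $f_G$ and $f_H$ are bijective on path components.
\item[(6)] $f^T$ is a homotopy equivalence for all graphs $T$.
\item[(7)] $f^G$ and $f^H$ are bijective on path components.
\end{itemize}
\end{thm}

\begin{proof}
Given (1), Theorem \ref{homotopic} shows that $g_T$ and $g^T$ are homotopy inverses of $f_T$ and $f^T$, so (2) and (6) hold. The implications $(2) \Rightarrow (3) \Rightarrow (5)$ and $(6) \Rightarrow (7)$ are immediate. Corollary \ref{component} gives $(3) \Leftrightarrow (4)$, and lets us read (5) and (7) as statements about $\times$-homotopy classes.

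Assume (5). Surjectivity of $[H,G]_\times \to [H,H]_\times$ gives $g$ with $fg \simeq_\times \id_H$. Then $f(gf) \simeq_\times f$, and injectivity of $[G,G]_\times \to [G,H]_\times$ gives $gf \simeq_\times \id_G$. So (1) holds.

Assume (7). Surjectivity of $[H,G]_\times \to [G,G]_\times$ gives $g$ with $gf \simeq_\times \id_G$. Then $(fg)f \simeq_\times f$, and injectivity of $[H,H]_\times \to [G,H]_\times$ gives $fg \simeq_\times \id_H$. Again (1) holds.
\end{proof}

\section{Foldings}

Suppose that $u \neq v$ are vertices of $G$ and that every neighbor of $v$ is a neighbor of $u$. The \textit{folding} $f:G \to G \setminus v$ sends $v$ to $u$ and fixes the other vertices. Let $\iota:G \setminus v \to G$ be the inclusion.

The next result is an input to the original proof of Theorem \ref{homotopic}. Matsushita showed that invariance under foldings can instead be deduced from the homotopy theory \cite[Theorem 5.6]{Mmor}, and formula \eqref{window} provides the deformations explicitly. For finite graphs, Kozlov \cite{Kfold} proves the stronger statement that there are collapses, which we do not address.

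\begin{prop}[Kozlov]
For every graph $T$, the maps
\[ \iota_T:\Hom(T,G \setminus v) \to \Hom(T,G), \qquad f^T:\Hom(G \setminus v,T) \to \Hom(G,T) \]
are inclusions of strong deformation retracts.
\end{prop}

\begin{proof}
Let $e=\iota f$. By hypothesis $w \sim w'$ implies $w \sim e(w')$, and hence, by symmetry, $e(w) \sim w'$ and $e(w) \sim e(w')$. So $f$ is a graph map and $(\id_G,e)$ is a $\times$-homotopy. Since $f\iota=\id$, the maps $\iota_T$ and $f^T$ are embeddings, and $e_T=\iota_Tf_T$ and $e^T=f^T\iota^T$ are retractions onto their images. In each case \eqref{window} is a homotopy from the identity to the retraction. If $x$ lies in the image, then every term of the union equals $x(r)$, so $h_s(x)=x$ for all $s$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BK}
Eric Babson and Dmitry~N. Kozlov.
\newblock Complexes of graph homomorphisms.
\newblock {\em Israel J. Math.}, 152:285--312, 2006.

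\bibitem{Doc}
Anton Dochtermann.
\newblock Hom complexes and homotopy theory in the category of graphs.
\newblock {\em European J. Combin.}, 30:490--509, 2009. arXiv:math/0605275.

\bibitem{Dri}
Vladimir Drinfeld.
\newblock On the notion of geometric realization.
\newblock {\em Mosc. Math. J.}, 4:619--626, 2004. arXiv:math/0304064.

\bibitem{Kfold}
Dmitry~N. Kozlov.
\newblock A simple proof for folds on both sides in complexes of graph homomorphisms.
\newblock {\em Proc. Amer. Math. Soc.}, 134:1265--1270, 2006.

\bibitem{Kchr}
Dmitry~N. Kozlov.
\newblock Chromatic numbers, morphism complexes, and Stiefel-Whitney characteristic classes.
\newblock In {\em Geometric combinatorics}, volume~13 of {\em IAS/Park City Math. Ser.}, pages 249--315. Amer. Math. Soc., 2007.

\bibitem{Mmor}
Takahiro Matsushita.
\newblock Morphism complexes of sets with relations.
\newblock {\em Osaka J. Math.}, 53, 2016. arXiv:1402.0311.

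\bibitem{Mbox}
Takahiro Matsushita.
\newblock Box complexes and homotopy theory of graphs.
\newblock {\em Homology Homotopy Appl.}, 19, 2017. arXiv:1605.06222.

\bibitem{Mun}
James~R. Munkres.
\newblock {\em Elements of algebraic topology}.
\newblock Addison-Wesley, 1984.

\bibitem{Qui}
Daniel Quillen.
\newblock Homotopy properties of the poset of nontrivial $p$-subgroups of a group.
\newblock {\em Adv. Math.}, 28:101--128, 1978.

\end{thebibliography}

\end{document}
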